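\documentclass[12pt,centertags,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\def\P{\mathbf P}
\def\Q{\mathbf Q}
\def\E{\mathbb E}
\newcommand{\ud}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Haw}{\mathrm{Haw}}

\begin{document}

\title[Hawkes processes as Cox processes]{Hawkes processes as Cox processes: contagion and hidden factors in partially observable models with jump clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether an insurer who observes only the claims can tell self-excitation from a hidden exogenous factor. We prove that a linear Hawkes process with constant baseline has the law of a Cox process if and only if its kernel is exponential. In that case the hidden intensity is an explicit branching process with immigration, whose filter is exactly gamma. The converse holds for all integrable kernels, and also in the presence of observed marks and hidden shot noise. We classify the multivariate case as well. For the dynamic contagion model with constant self-exciting jumps, we show that the claims determine the shape of the kernel but not its size: every branching ratio between zero and the nominal one yields the same claims and the same optimal reinsurance problem.
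\end{abstract}

\maketitle

\section{Introduction}

Risk theory has two standard explanations for the clustering of claims. In a Cox model, claims arrive independently once an unobserved environment is given, see e.g.\ Dassios and Jang \cite{DJ}. In the model of Hawkes \cite{Hawkes}, each claim raises the intensity of the following ones. The dynamic contagion process of Dassios and Zhao \cite{DZ} contains both mechanisms, and Cao, Landriault and Li \cite{CLL} studied its optimal reinsurance. Brachetta, Callegaro, Ceci and Sgarra \cite{BCCS} considered an insurer who sees only the claims, and approached her problem through filtering and BSDEs. Ceci and Cretarola \cite{CC} compared the effects of the two mechanisms on the optimal strategy under full information.

These works take the division into a self-exciting and an external component as given. An insurer who sees only the claims has to infer it, so one needs to know whether the law of the claims determines it. The same issue arises for corporate defaults (Azizpour, Giesecke and Schwenkler \cite{AGS}), for market data (Filimonov and Sornette \cite{FS}), and whenever a Hawkes process is fitted with a random baseline (Miscouridou et al.\ \cite{Mis}).

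The question is an old one. Feller \cite{Feller} stressed that P\'olya's contagion scheme gives the same counts as a gamma mixture of Poisson laws. Bartlett \cite{Bartlett} showed that certain cluster processes with one generation of offspring are Cox processes, and Kingman \cite{Kingman} determined which renewal processes are Cox. Clifford and Wei \cite{CW} proved that the deaths in a birth--death process with immigration form a Cox process with square-root diffusion intensity; this is the closest precedent of our representation. For self-exciting processes, Hawkes \cite{Hawkes} already noted that the exponential kernel has the spectrum of a Cox process. Jung and Lee \cite{JL} have recently studied this second-order ambiguity for multivariate processes with a common signal. We are not aware of an earlier result deciding which Hawkes processes have the full law of a Cox process.

Our paper settles this problem in three steps. First, we show that the exponential Hawkes process \emph{is} a Cox process (Theorem \ref{thm:cox}). So is the dynamic contagion process, if its self-exciting jumps are constant, or unobserved and self-decomposable. Second, we show that no other kernel has this property (Theorem \ref{thm:main}). This rules out power laws and sums of exponentials with distinct rates, and requires no regularity of the kernel. In particular, the claims in \cite{BCCS} form a Cox process exactly when the excitation does not depend on the claim size. Theorem \ref{thm:multi} gives the multivariate classification. Third, we determine all kernels compatible with the law of a dynamic contagion process with constant jumps (Corollary \ref{cor:ident}).

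The second step is the hardest. If the claims were Cox, we could condition the hidden intensity to be extremely small after a time $\tau$. After rescaling, it then converges to a gamma random measure whose shape depends on the claims before $\tau$. Unless the kernel is exponential, the small jumps of that measure reveal something about those claims with certainty. This is impossible for points that are Poisson given the hidden intensity.

The plan is the following. Section \ref{sec:model} describes the model. Section \ref{sec:cox} constructs the hidden intensity and computes its filter. Section \ref{sec:conv} proves the converse. Section \ref{sec:ident} deals with identification and Section \ref{sec:reins} with reinsurance. Three auxiliary lemmas are proved in Appendix \ref{app}.

\section{The mathematical model}\label{sec:model}

Fix a horizon $T>0$ and a claim size distribution $F$ on $(0,\infty)$. A \emph{baseline} is a measurable process $G\ge0$ with $\int_0^TG_t\,\ud t<\infty$ a.s. A \emph{kernel} is a function $h\ge0$ on $(0,T)\times(0,\infty)$ which is integrable for $\ud t\,F(\ud z)$. We write $\mu(f)=\int f\,\ud\mu$, denote convolution in time by $*$, and often omit $\ud t$.

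\begin{definition}
The claims $\{(T_j,Z_j)\}$ have law $\Haw(G,h)$ if, conditionally on the whole path of $G$, their compensator is $\lambda_tF(\ud z)\,\ud t$, where
\begin{equation}\label{eq:int}
\lambda_t=G_t+\sum_{T_j<t}h(t-T_j,Z_j).
\end{equation}
\end{definition}

Thus $G$ is exogenous: it is drawn first and the claims do not act on it. We put $N=\sum_j\delta_{T_j}$ and write $N_A$ for its restriction to a set $A$. If $h$ does not depend on $z$, the sizes are i.i.d.\ and independent of $N$, and we also call $\Haw(G,h)$ the law of $N$. The insurer observes the filtration $\{\mathcal H_t\}$ generated by the claims. The filter $\pi_t$ is the law of $\lambda_t$ given $\mathcal H_t$.

\begin{example}\label{ex:dcp}
The dynamic contagion model of \cite{BCCS} has $h(t,z)=\ell(z)e^{-\alpha t}$ and
\[
G_t=\beta+(\lambda_0-\beta)e^{-\alpha t}+\sum_{T^{(2)}_j\le t}Z^{(2)}_je^{-\alpha(t-T^{(2)}_j)},\qquad \alpha,\beta,\lambda_0>0.
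\]
Here the $T_j^{(2)}$ form a Poisson process of rate $\rho\ge0$, and the shocks $Z^{(2)}_j>0$ are i.i.d.\ and independent of it.
\end{example}

\subsection{Model construction}
Given $G$, the claims are obtained from the cluster construction of Hawkes and Oakes \cite{HO}. They contain a Poisson process of immigrants with intensity $G$. The convolution powers of an integrable function are summable in $L^1(0,T)$, so
\begin{equation}\label{eq:mean}
\E[N((0,t])\mid G]\le C_h\int_0^tG,\qquad t\le T.
\end{equation}
Given $G$, the probability of exactly $n$ claims, at times $t_1<\dots<t_n$ and with sizes $z_i$, is
\begin{equation}\label{eq:lik}
e^{-\int_0^T\lambda}\prod_{i=1}^n\lambda_{t_i}\,\ud t_i\,F(\ud z_i),
\end{equation}
see \cite[Chapter 7]{DVJ}. When $h$ does not depend on $z$ and $\nu$ is bounded and measurable, we define the continuous function
\[
H\nu(t)=\int_t^Th(r-t)\nu(r)\,\ud r .
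\]
The next lemma is a form of the classical formula for the generating functional.

\begin{lemma}\label{lem:gir}
If $N$ has law $\Haw(G,h)$ and $\nu\le1$ is bounded, then
\[
\E\Big[\prod_j(1-\nu(T_j))e^{H\nu(T_j)}\Bigm|G\Big]=e^{-\int_0^TG\nu}.
\]
\end{lemma}
\begin{proof}
The process with intensity $(1-\nu)\lambda$ is dominated by $\Haw(CG,Ch)$ for a constant $C$, so it is finite and its likelihood \eqref{eq:lik} has total mass one. This says that $\E[\prod_j(1-\nu(T_j))e^{\int\nu\lambda}\mid G]=1$. Finally, $\int\nu\lambda=\int G\nu+N(H\nu)$.
\end{proof}

\subsection{Cox processes}
A point process is \emph{Cox} if it has the law of a process which, given a random measure $\Lambda$, is Poisson with mean $\Lambda$. For the claims, $\Lambda$ is an arbitrary finite random measure on $(0,T]\times(0,\infty)$, so the hidden factor may affect both frequency and severity. Two facts follow from the corresponding properties of Poisson processes.
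\begin{itemize}
\item[(C1)] Change the probability by a density proportional to $\prod_j\chi(T_j)$ times a function of $\Lambda$, with $\chi\ge0$ bounded. Given $\Lambda$, the points are then Poisson with mean $\chi\Lambda$. The function $\chi$ may also depend on the marks.
\item[(C2)] Conditionally on the points up to a fixed time, the later points form a Cox process.
\end{itemize}

\section{The Cox representation and the filtering problem}\label{sec:cox}

In this section $\alpha\ge0$, $B$ is a random Radon measure on $[0,T)$, and
\begin{equation}\label{eq:exp}
\lambda_t=G_t+\sum_{T_j<t}Y_je^{-\alpha(t-T_j)},\qquad G_t=\int_{[0,t]}e^{-\alpha(t-s)}B(\ud s).
\end{equation}
The baseline of Example \ref{ex:dcp} corresponds to $B=\lambda_0\delta_0+\alpha\beta\,\ud s+\sum_jZ_j^{(2)}\delta_{T^{(2)}_j}$. The $Y_j$ are i.i.d.\ unobserved marks, independent of the claim sizes.

\begin{assumption}\label{ass:sd}
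The law of $Y_1$ is self-decomposable and $0<\E[Y_1]<\infty$.
\end{assumption}

Write $L(u)=\E[e^{-uY_1}]=e^{-k(u)}$. A \emph{Bernstein function} is a nonnegative function with completely monotone derivative, and compositions of such functions are again Bernstein. The function $k$ is Bernstein, and self-decomposability means that $uk'(u)$ is Bernstein too \cite[Chapters 3 and 5]{SSV}. Constant, exponential and gamma laws are examples.

A \emph{branching mechanism} is a function $\Psi$ with $\Psi(0)=0$ such that $\Psi'(0)$ is finite and $\Psi'-\Psi'(0)$ is Bernstein. It defines a continuous-state branching process $\xi\ge0$, see \cite{KW} and \cite[Chapters 3 and 5]{Li}. If $\xi_s=x$, then $\E[\xi_t]=xe^{-\Psi'(0)(t-s)}$. Moreover, for $v_0\ge0$ and bounded $\theta\ge0$,
\begin{equation}\label{eq:cb}
\E\big[e^{-v_0\xi_t-\int_s^t\theta\xi}\big]=e^{-xv(s)},\qquad\text{where } -v'=\theta-\Psi(v),\quad v(t)=v_0 .
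\end{equation}

\subsection{The hidden intensity}
Define $\varphi$ and $\Psi$ on $[0,\infty)$ by
\begin{equation}\label{eq:phi}
\varphi'=L(\varphi),\quad\varphi(0)=0,\qquad \Psi=1+\frac{\alpha\varphi-1}{\varphi'} .
\end{equation}

\begin{lemma}
Under Assumption \ref{ass:sd}, $\varphi(v)=\int(1-e^{-vx})\,n(\ud x)$ for a measure $n$ on $(0,\infty)$ with $\int x\,n(\ud x)=1$, and $\Psi$ is a branching mechanism.
\end{lemma}
\begin{proof}
Differentiate $\varphi'=L(\varphi)$ $m$ times. Since $L$ is completely monotone, Fa\`a di Bruno's formula and induction give $(-1)^m\varphi^{(m+1)}\ge0$. So $\varphi$ is Bernstein, with $\varphi'(0)=1$ and $\varphi(\infty)=\infty$. As $uk'(u)$ is nondecreasing and nonzero, $k(\infty)=\infty$. Hence $\varphi'(\infty)=0$, and $\varphi$ has no linear part. Next, $1/\varphi'=e^{k(\varphi)}$ gives $\Psi'=\alpha+(\alpha\varphi-1)k'(\varphi)$, so that
\[
\Psi'-\Psi'(0)=\alpha\,\varphi\,k'(\varphi)+\big(k'(0)-k'(\varphi)\big).
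\]
Both terms are Bernstein functions composed with $\varphi$.
\end{proof}

Given $B$, take a Poisson process with mean $B(\ud s)\,n(\ud x)$. For each of its points $(s,x)$, start an independent branching process with mechanism $\Psi$ at time $s$ from the value $x$. Let $X_t$ be the sum of these processes. Since $\E[X_t\mid B]\le CG_t$, the process $X$ is a baseline. In Example \ref{ex:dcp} it is a time-homogeneous Markov branching process with immigration.

\begin{theorem}[Cox representation]\label{thm:cox}
Under Assumption \ref{ass:sd}, the process $N$ with intensity \eqref{eq:exp} has the law of the Cox process with intensity $X$. As functions of the observed claims, the filters of the two models satisfy
\begin{equation}\label{eq:filter}
\E[e^{-vX_t}\mid\mathcal H_t]=\int e^{-\varphi(v)y}\,\pi_t(\ud y),\qquad v\ge0,\quad t<T.
\end{equation}
\end{theorem}
\begin{proof}
Fix $t<T$, $v_0\ge0$ and a measurable $\theta\colon[0,t]\to[0,1]$. Let $v\ge0$ solve the equation in \eqref{eq:cb} and put $u=\varphi(v)$. By \eqref{eq:phi},
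\begin{equation}\label{eq:u}
-u'=\varphi'(v)\big(\theta-\Psi(v)\big)=1-\alpha u-(1-\theta)L(u).
\end{equation}
Take the right-continuous version of $\lambda$ and consider, given $B$, the bounded process
\[
\prod_{T_j\le r}(1-\theta(T_j))\,\exp\Big(-u(r)\lambda_r+\int_{[0,r]}u\,\ud B\Big),\qquad r\le t.
\]
It starts from $1$, and the increments of $B$ cancel in the exponent. Its drift equals the process itself times $\lambda[-u'+\alpha u+(1-\theta)L(u)-1]$, which vanishes by \eqref{eq:u}. It is therefore a martingale, and
\begin{equation}\label{eq:pgf}
\E\Big[\prod_{T_j\le t}(1-\theta(T_j))\,e^{-\varphi(v_0)\lambda_t}\Big]=\E\big[e^{-\int_{[0,t]}u\,\ud B}\big].
\end{equation}
For the Cox process, \eqref{eq:cb} and the exponential formula for Poisson processes give
\[
\E\Big[\prod_{T_j\le t}(1-\theta(T_j))\,e^{-v_0X_t}\Big]=\E\big[e^{-v_0X_t-\int_0^t\theta X}\big]=\E\big[e^{-\int_{[0,t]}\varphi(v)\,\ud B}\big].
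\]
The right-hand sides agree. A finite measure on point configurations is determined by its generating functional. So $v_0=0$ gives the equality in law, and general $v_0$ gives \eqref{eq:filter}.
\end{proof}

\begin{example}\label{ex:gamma}
If $Y_j\equiv a>0$, then
\[
\varphi(v)=\frac1a\log(1+av),\qquad\Psi(v)=\frac\alpha a(1+av)\log(1+av)-av .
\]
Up to a drift, $\Psi$ is a tempered version of Neveu's mechanism $v\log v$, see \cite{BLG}. By \eqref{eq:filter}, the filter of $X_t$ is the $\pi_t(\ud y)$-mixture of the gamma laws with shape $y/a$ and scale $a$. Without external shocks $\lambda_t$ is observed, and the filter is exactly gamma with shape $\lambda_t/a$. Gamma filters with exponential discounting are familiar in discrete time \cite{HF,AJLW}, but there the transition of the state depends on the observations. Here $X$ evolves autonomously. For $\alpha=0$ we recover the classical representation of the P\'olya process.
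\end{example}

\subsection{Replacing part of the contagion}
Let $Y_j\equiv a>0$ and $\kappa\in(0,1)$, and assume that
\[
\gamma_0:=\frac{\alpha\log(1/\kappa)}{1-\kappa}-a\ge0.
\]
This holds for all $\kappa$ if $a\le\alpha$. Let $K_t$ be the size of the following population. Given $B$, groups of $j\ge1$ immigrants arrive according to a Poisson process with mean $\frac{(1-\kappa)^j}{aj}B(\ud s)$. Each individual dies at rate $\gamma_0$, and is replaced by $j\ge2$ individuals at rate $\gamma_j=\frac{\alpha(1-\kappa)^{j-1}}{j(j-1)}$.

\begin{theorem}\label{thm:partial}
With this notation, $\Haw(G,ae^{-\alpha t})=\Haw\big(\kappa(G+aK),\kappa ae^{-\alpha t}\big)$.
\end{theorem}
\begin{proof}
Put $y(q)=(1-(1-\kappa)q)/\kappa$. Expanding the logarithm gives
\begin{gather*}
A(q):=\sum_{j\ne1}\gamma_j(q^j-q)=\frac{\alpha\kappa}{1-\kappa}\,y\log y-a(1-q),\\
\sum_{j\ge1}\frac{(1-\kappa)^j}{aj}(1-q^j)=\frac1a\log y .
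\end{gather*}
Fix $t$ and $\theta$ as in the previous proof. Let $p$ solve $-p'=\nu-\alpha p$, $p(t)=0$, where $\nu=1-(1-\theta)e^{-\kappa ap}\in[0,1]$. For the kernel $\kappa ae^{-\alpha\cdot}$ and the horizon $t$ we have $H\nu=\kappa ap$. By Lemma \ref{lem:gir}, the generating functional of the second model is
\[
\E\prod_{T_j\le t}(1-\theta(T_j))=\E\,e^{-\kappa\int_0^t(G+aK)\nu}=\E\,e^{-\int_{[0,t]}u\,\ud B},\qquad u=\kappa p+\frac1a\log y(q).
\]
Here $q(s)$ is the expectation of $e^{-\kappa a\int_s^t\nu K}$ for the family of one individual alive at time $s$. It solves the backward equation $-q'=A(q)-\kappa a\nu q$, $q(t)=1$. So $y=y(q(\cdot))$ satisfies
\[
-y'=-\alpha y\log y+a(y-1)+a\nu(1-\kappa y).
\]
It follows that $-u'=1-\alpha u-(1-\nu)/y=1-\alpha u-(1-\theta)e^{-au}$ and $u(t)=0$. This is Equation \eqref{eq:u}, and we conclude by \eqref{eq:pgf} with $v_0=0$.
\end{proof}

\section{The characterization of the Cox property}\label{sec:conv}

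We return to general kernels and make the following assumption on the baseline.

\begin{assumption}\label{ass:G}
$G=g+S$, where $g>0$ is deterministic and $S\ge0$. For every $\tau\in(0,T)$, let $\P^R$ be the probability with density proportional to $\exp(-R\int_\tau^TS)$. Under $\P^R$, as $R\to\infty$, the variable $\int_\tau^TS$ tends to $0$ in probability and $\int_0^\tau S$ remains tight.
\end{assumption}

\begin{remark}
The assumption holds whenever $\P(S\equiv0)>0$, since the densities are then uniformly bounded. This covers deterministic baselines and Example \ref{ex:dcp}. More generally, the first condition holds if $\P(\int_0^TS<\varepsilon)>0$ for all $\varepsilon>0$. The second holds if $S$ is bounded or associated.
\end{remark}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:G}, if $\Haw(G,h)$ is the law of a Cox process, then there are constants $a,\alpha\ge0$ such that
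\[
h(t,z)=ae^{-\alpha t}\qquad \ud t\,F(\ud z)\text{-a.e.}
\]
If $G=g$ is deterministic and $h$ has this form with $a>0$, then $\Haw(g,h)$ is Cox if and only if $e^{\alpha t}g(t)$ coincides a.e.\ with a nondecreasing function.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[i)] A linear Hawkes process with constant positive baseline, stationary or started empty, is Cox if and only if its kernel is $ae^{-\alpha t}$ with $a,\alpha\ge0$.
\item[ii)] The claims in Example \ref{ex:dcp} are Cox if and only if $\ell$ is $F$-a.s.\ constant.
\end{itemize}
\end{corollary}
\begin{proof}
All but the stationary case is contained in Theorems \ref{thm:cox} and \ref{thm:main}. Given its past, a stationary process with baseline $\mu$ has law $\Haw(g,h)$ on $(0,T]$, where $g=\mu+\sum_{T_j\le0}h(\cdot-T_j)$. By (C2), Theorem \ref{thm:main} applies for every $T$. Conversely, apply Theorem \ref{thm:cox} with $B=\lambda_0\delta_0+\alpha\mu\,\ud s$ and $\lambda_0$ drawn from the stationary law. By \eqref{eq:filter}, the law of $X_t$ does not depend on $t$. So the Markov process $X$ is stationary and extends to the whole line.
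\end{proof}

\begin{remark}
Take $\ell(z)=az$ and gamma distributed claims in Example \ref{ex:dcp}. By Theorem \ref{thm:cox}, the arrival times alone form a Cox process. By Corollary \ref{cor:main}, the times together with the sizes do not.
\end{remark}

\subsection{Preliminary results}
We first remove the marks.

\begin{lemma}\label{lem:marks}
Under the hypotheses of Theorem \ref{thm:main}, $h$ does not depend on $z$.
\end{lemma}
\begin{proof}
Let $\P_0$ and $\P_*$ have densities proportional to $e^{-\Lambda(1)}$ and $e^{-\int_0^TG}$. Both normalizing constants equal the probability of no claim. Put
\[
\Lambda^0(\ud s,\ud z)=e^{\int_0^{T-s}h(r,z)\ud r}\Lambda(\ud s,\ud z),\qquad \bar f(t)=\int f(t,z)F(\ud z).
\]
Compare \eqref{eq:lik} for $n=2$ with the corresponding probability for a Cox process. For bounded $f_1,f_2$ this gives
\begin{equation}\label{eq:two}
\E_0[\Lambda^0(f_1)\Lambda^0(f_2)]=\E_*\Big[\int G\bar f_1\int G\bar f_2\Big]+C(f_1,f_2)+C(f_2,f_1),
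\end{equation}
where all terms are finite and
\[
C(f_1,f_2)=\iint_{s<t}\E_*[G_s]\,\bar f_2(t)\int f_1(s,z)h(t-s,z)F(\ud z)\,\ud s\,\ud t .
\]
If $\bar f_1=0$, the choice $f_2=f_1$ shows that $\Lambda^0(f_1)=0$ a.s. Then \eqref{eq:two} gives $C(f_1,f_2)=0$ for every $f_2$. Since $\E_*[G_s]>0$, it follows that $\int\psi(z)h(\cdot,z)F(\ud z)=0$ a.e.\ for every bounded $\psi$ with $F(\psi)=0$. A countable family of such $\psi$ yields the statement.
\end{proof}

From now on $N$ is an unmarked Cox process, directed by a measure $\Lambda$ on $(0,T]$. Fix $\tau\in(0,T)$ and put $I=(0,\tau]$, $J=(\tau,T]$. With a view to Section \ref{sec:multi}, we allow three integrable kernels: given $G$, the intensity of $N$ is
\begin{equation}\label{eq:three}
G+h_0*N_I\ \text{ on }I,\qquad G+h_1*N_I+h*N_J\ \text{ on }J.
\end{equation}
For Theorem \ref{thm:main}, $h_0=h_1=h$. If $\nu$ is a bounded function on $J$, we regard $H\nu$ as a function on $[\tau,T]$ and put
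\[
H_1\nu(s)=\int_Jh_1(r-s)\nu(r)\,\ud r,\qquad s\in[0,\tau].
\]
The Cox property allows us to use Lemma \ref{lem:gir} beyond the range $\nu\le1$.

\begin{lemma}\label{lem:cont}
For every bounded $\nu\ge1$ on $J$ and every measurable $\Phi\ge0$,
\begin{equation}\label{eq:star}
\E\Big[\Phi(N_I)\,e^{N_I(H_1\nu)}\,e^{-\int_J(1+(\nu-1)e^{H\nu})\ud\Lambda}\Big]=\E\Big[\Phi(N_I)\,e^{-\int_JG\nu}\Big].
\end{equation}
The left side is computed in the Cox model and the right side in the model \eqref{eq:three}.
\end{lemma}
\begin{proof}
Suppose first that $\nu\le1$, and consider $\prod_{T_j\in J}(1-\nu(T_j))e^{H\nu(T_j)}$. By Lemma \ref{lem:gir}, its expectation given $(G,N_I)$ is $e^{-\int_JG\nu-N_I(H_1\nu)}$. Its expectation given $(\Lambda,N_I)$ is the last factor on the left of \eqref{eq:star}. So \eqref{eq:star} holds for $\nu\le1$.

Now let $\nu\ge1$. By monotone convergence we may assume that $\Phi$ is bounded and vanishes when $N(I)$ is large. Put $\nu_x=1+x(\nu-1)$. For $x$ in a complex neighbourhood of $[0,1]$, both $\nu_x$ and $1+(\nu_x-1)e^{H\nu_x}$ have positive real part. There the two integrands in \eqref{eq:star}, evaluated at $\nu_x$, are bounded and analytic in $x$. The expectations agree for small $x\le0$, hence also at $x=1$.
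\end{proof}

The next lemma shows the idea of the proof in its simplest form.

\begin{lemma}\label{lem:zero}
Under the hypotheses of Theorem \ref{thm:main}, either $h=0$ a.e.\ or
\begin{equation}\label{eq:near0}
\int_0^\varepsilon h>0\qquad\text{for all }\varepsilon>0.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $h=0$ on $(0,\varepsilon)$, with $\varepsilon<T$, and take $\tau=T-\varepsilon$. Then $H\nu=0$. Applying \eqref{eq:star} to constant $\nu$, and using uniqueness of Laplace transforms, we see that $(N_I,\Lambda(J))$ has the law of $(N_I,\int_JG+N_I(H_11))$. Hence $N_I(H_11)\le\Lambda(J)$ a.s. Given $\Lambda$, the left side is compound Poisson, so it can be bounded only if it vanishes. As $N_I$ contains a Poisson process with intensity $g>0$, we get $H_11(s)=\int_{\tau-s}^{T-s}h=0$ for all $s\in[0,\tau]$.
\end{proof}

\subsection{The gamma limit}
A \emph{gamma random measure} $\Gamma$ with shape measure $\mu$ is defined by $\E[e^{-\Gamma(f)}]=e^{-\mu(\log(1+f))}$, $f\ge0$. The measures $b_s$ below are balayage measures in the sense of potential theory \cite{BG}.

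\begin{proposition}\label{prop:core}
Suppose that the process \eqref{eq:three} is Cox, and that Assumption \ref{ass:G} and \eqref{eq:near0} hold. Then there are nonnegative Radon measures $c$ and $b_s$, $s\in[0,\tau]$, on $[\tau,T)$ such that:
\begin{itemize}
\item[i)] $h*c=g$ and $h*b_s=h_1(\cdot-s)$ a.e.\ on $J$;
\item[ii)] $b_s$ is purely atomic for a dense set of $s\in[0,\tau]$;
\item[iii)] every $b_s$ has total mass at most one.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: a change of measure.} For $R>1$, let $\Q_R$ be the probability on the Cox model with density proportional to
\[
e^{RN_I(H_11)}\,e^{-\int_J(1+(R-1)e^{RH1})\ud\Lambda}.
\]
By \eqref{eq:star}, the normalizing constant is $\E[e^{-R\int_JG}]\in(0,1]$. Put
\[
M_R=e^{RH_11}\Lambda|_I,\qquad\Gamma_R=(R-1)e^{RH1}\Lambda|_J .
\]
By (C1), under $\Q_R$ the process $N_I$ is Poisson with mean $M_R$ given $(M_R,\Gamma_R)$. For $|w|\le R-1$, apply \eqref{eq:star} to $\nu=R+w$ and to the functional $\Phi(N_I)e^{-N_I(H_1w)}$. We obtain
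\begin{multline}\label{eq:tilt}
\E^{\Q_R}\Big[\Phi(N_I)\exp\Big\{-\Gamma_R\Big(\big(1+\tfrac{w}{R-1}\big)e^{Hw}-1\Big)\Big\}\Big]\\
=\E^{\P^R}\Big[\Phi(N_I)\,e^{-\int_JGw-N_I(H_1w)}\Big].
\end{multline}

\emph{Step 2: the limit $R\to\infty$.} Taking $w=0$ shows that $N_I$ has the same law under $\Q_R$ and $\P^R$. Its law given $G$ is the same under $\P^R$ and $\P$. By \eqref{eq:mean} and Assumption \ref{ass:G}, $N(I)$ is therefore tight, and hence so is $M_R(I)$. For a constant $w>0$, \eqref{eq:tilt} gives
\[
\E^{\Q_R}\big[e^{-w\Gamma_R(H1)}\big]\ge\E^{\P^R}\big[e^{-w(\int_JG+N_I(H_11))}\big].
\]
Letting $w\downarrow0$ shows that $\Gamma_R(H1)$ is tight. By \eqref{eq:near0}, $H1>0$ on $[\tau,T)$.

Along a subsequence, $(N_I,M_R,\Gamma_R)$ thus converges in law to a triple $(\Xi,M,\Gamma)$. We use weak convergence on $[0,\tau]$ for the first two components, and vague convergence on $[\tau,T)$ for the third. Passing to the limit in the conditional Laplace functional of $N_I$, we find that
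\begin{equation}\label{eq:pois}
\text{given $(M,\Gamma)$, the process $\Xi$ is Poisson with mean $M$.}
\end{equation}
For every closed interval $A\subset[0,\tau]$ of positive length,
\begin{equation}\label{eq:charge}
\P(\Xi(A)=0)\le\liminf_R\P^R(N(A)=0)\le e^{-\int_Ag}<1 .
\end{equation}
In particular $\P(M(A)>0)>0$.

Let $\mathcal D$ be the space of bounded measurable functions on $J$ which vanish near $T$. We claim that for $w\in\mathcal D$ with $Hw\ge0$,
\begin{equation}\label{eq:limit}
\E\big[e^{-\Gamma(e^{Hw}-1)}\bigm|\Xi\big]=e^{-\int_Jgw-\Xi(H_1w)} .
\end{equation}
Let $w$ vanish on $(T',T]$, choose $T''\in(T',T)$, and put $w_\varepsilon=w+\varepsilon\one_{(\tau,T'']}$. Then $Hw_\varepsilon$ is bounded away from zero on $[\tau,T']$, and $w_\varepsilon\ge0$ after $T'$. So for large $R$ the function $(1+\frac{w_\varepsilon}{R-1})e^{Hw_\varepsilon}-1$ is nonnegative. It vanishes after $T''$ and converges uniformly to $e^{Hw_\varepsilon}-1$.

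Take $\Phi$ bounded, continuous and zero on configurations with many points. Then the left side of \eqref{eq:tilt}, evaluated at $w_\varepsilon$, converges to $\E[\Phi(\Xi)e^{-\Gamma(e^{Hw_\varepsilon}-1)}]$. On the right side, $e^{-\int_JSw_\varepsilon}\to1$ in probability. These variables are uniformly integrable: for every $x>0$, the quantity $\E^{\P^R}[e^{x\int_JS}]$ is nonincreasing in $R\ge x$, by log-convexity of Laplace transforms. Letting $R\to\infty$ and then $\varepsilon\downarrow0$ proves \eqref{eq:limit}.

\emph{Step 3: proof of i).} Let $w\in\mathcal D$ with $Hw\ge0$. By \eqref{eq:limit},
\[
\int_Jgw+\Xi(H_1w)\ge0\quad\text{a.s.}
\]
By \eqref{eq:pois} and \eqref{eq:charge}, for every $A$ as above and every $m\ge0$, there is a positive probability that $\Xi$ consists of exactly $m$ points, all in $A$. Taking $m=0$ gives $\int_Jgw\ge0$. Letting $m\to\infty$ gives $\max_AH_1w\ge0$, and so $H_1w\ge0$ by continuity.

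Consequently $Hw\mapsto\int_Jgw$ and $Hw\mapsto H_1w(s)$ are well-defined positive linear functionals on the subspace $H\mathcal D$ of $C_c([\tau,T))$. By Lemma \ref{lem:dense}, they extend uniquely to Radon measures $c$ and $b_s$. Moreover, for $f\in C_c([\tau,T))$ the map $s\mapsto b_s(f)$ is continuous, being a uniform limit of functions $H_1w$. Fubini's theorem turns $c(Hw)=\int_Jgw$ and $b_s(Hw)=H_1w(s)$ into i).

Lemma \ref{lem:dense} also allows us to approximate any $f\ge0$ in $C_c([\tau,T))$ from above by elements of $H\mathcal D$. So \eqref{eq:limit} extends to such $f$, which means that
\begin{equation}\label{eq:gamma}
\text{given $\Xi$, $\Gamma$ is a gamma random measure with shape } c+\int b_s\,\Xi(\ud s).
\end{equation}

\emph{Step 4: proof of ii).} Write $\mu^{\rm d}$ for the diffuse part of a measure $\mu$. Fix a compact set $\Delta\subset[\tau,T)$ and put $W=\int b^{\rm d}_s(\Delta)\,\Xi(\ud s)$. By \eqref{eq:gamma} and Lemma \ref{lem:gamma}, $c^{\rm d}(\Delta)+W$ is a limit in probability of functions of $\Gamma$. Hence $W$ is a.s.\ constant given $(M,\Gamma)$. By \eqref{eq:pois}, the event $\{\Xi=0\}$ has positive conditional probability, and $W=0$ on it. Therefore $W=0$ a.s. Let $\Delta$ increase to $[\tau,T)$. Then a.s.\ $b_s$ is purely atomic at every point $s$ of $\Xi$, and ii) follows from \eqref{eq:charge}.

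\emph{Step 5: proof of iii).} Suppose that iii) fails. By continuity of $s\mapsto b_s(f)$, there are $q>1$, a compact set $\Delta$ and an interval $A$ as above such that $b_s(\Delta)\ge q$ on $A$. Choose $y$ so large that
\[
p:=\P\big(1/y\le M(A)\le y,\ \Gamma(\Delta)\le y\big)>0 .
\]
A gamma variable with unit scale and shape at least $k\in\mathbb N$ is smaller than $y$ with probability at most $y^k/k!$. Using \eqref{eq:pois} on the left and \eqref{eq:gamma} on the right, we get
\[
p\,\frac{e^{-y}y^{-m}}{m!}\le\P\big(\Xi(A)=m,\ \Gamma(\Delta)\le y\big)\le\frac{y^{\lfloor qm\rfloor}}{\lfloor qm\rfloor!}.
\]
This is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:marks} and \ref{lem:zero}, we may assume that $h$ does not depend on $z$ and satisfies \eqref{eq:near0}. Apply Proposition \ref{prop:core} with $h_0=h_1=h$ and $\tau<T/2$. By Lemma \ref{lem:atoms}, $h(t)=ae^{-\alpha t}$ a.e.\ on $(0,T-\tau)$, with $a>0$ and $\alpha\in\mathbb R$. Letting $\tau\downarrow0$ extends this to $(0,T)$.

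For this kernel and any measure $b$ on $[\tau,T)$,
\begin{equation}\label{eq:expconv}
e^{\alpha t}(h*b)(t)=a\int_{[\tau,t]}e^{\alpha r}\,b(\ud r)\qquad\text{a.e.\ on }J.
\end{equation}
Hence i) gives $b_s=e^{-\alpha(\tau-s)}\delta_\tau$, and iii) gives $\alpha\ge0$. Since $g=h*c$, the function $e^{\alpha t}g(t)$ is a.e.\ nondecreasing on $(\tau,T)$ for every $\tau$. Conversely, such a $g$ has the form \eqref{eq:exp}, and Theorem \ref{thm:cox} applies.
\end{proof}

\subsection{Several lines of business}\label{sec:multi}
Let $N^1,\dots,N^d$ be counting processes on $(0,T]$ without common jumps, with intensities $\mu_i+\sum_jh_{ij}*N^j$. Here $\mu_i>0$ are constants and $h_{ij}\ge0$ are integrable.

\begin{theorem}\label{thm:multi}
The process $(N^1,\dots,N^d)$ is Cox if and only if the lines can be divided into classes such that $h_{ij}=0$ between different classes, and $h_{ij}(t)=\mu_ia_Ce^{-\alpha_Ct}$ within each class $C$, for some $a_C,\alpha_C\ge0$.
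\end{theorem}
\begin{proof}
If the kernels have this form, the classes are independent. Each is a univariate exponential Hawkes process whose points are allocated independently to the lines, with probabilities proportional to $\mu_i$. So Theorem \ref{thm:cox} applies.

Conversely, suppose that the process is Cox, and fix $i$, $j$ and $\tau$. Condition on the event that only line $j$ has claims in $I$ and only line $i$ has claims in $J$. The suppressed lines contribute to the likelihood a constant times $\prod_ke^{-\eta(T_k)}$, with $\eta$ bounded. Remove this factor by a change of measure. By (C1), we obtain a Cox process of the form \eqref{eq:three}, with $G=\mu_j\one_I+\mu_i\one_J$ and $(h_0,h_1,h)=(h_{jj},h_{ij},h_{ii})$. For $i=j$, Theorem \ref{thm:main} gives $h_{ii}(t)=a_{ii}e^{-\alpha_it}$ with $a_{ii},\alpha_i\ge0$.

Next, consider any Cox process with these kernels and continuous deterministic baselines $g_i>0$. Define $\P_0$ and $\Lambda^0_i$ as in Lemma \ref{lem:marks}, and compare the probabilities of one and of two claims. Under $\P_0$, the covariance density of $\Lambda_j^0$ at $s$ and $\Lambda^0_i$ at $t>s$ is $g_j(s)h_{ij}(t-s)$. For $i=j$ it is continuous, also on the diagonal. So $\varepsilon^{-1}\Lambda^0_i((t,t+\varepsilon])$ converges in $L^2$, locally uniformly in $t$, to a mean-square continuous process. Hence all covariance densities have continuous versions. We may thus take $h_{ij}$ continuous on $[0,T)$, and $a_{ij}:=h_{ij}(0)$ satisfies
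\begin{equation}\label{eq:sym}
g_j(t)\,a_{ij}=g_i(t)\,a_{ji}.
\end{equation}

If $a_{ii}=0$, then $\Lambda_i^0$ is deterministic, so $h_{ij}=h_{ji}=0$ for all $j$, and line $i$ forms a class by itself. If $a_{ii}>0$, use Proposition \ref{prop:core} and \eqref{eq:expconv}. For a dense set of $s$, the continuous function $e^{\alpha_it}h_{ij}(t-s)$ increases on $J$ only by jumps, so it is constant there. Letting $\tau\downarrow0$ gives $h_{ij}(t)=a_{ij}e^{-\alpha_it}$.

Equation \eqref{eq:sym} holds for $g_i=\mu_i$. By (C2), it also holds after a single claim of line $l$ at almost any time $r$, that is, for $g_i=\mu_i+h_{il}(\cdot-r)$. Therefore $\mu_ja_{ij}=\mu_ia_{ji}$ and $a_{ij}h_{jl}=a_{ji}h_{il}$. So $a_{ij}>0$ implies $a_{ji}>0$ and $h_{il}/\mu_i=h_{jl}/\mu_j$ for all $l$. It follows that $a_{ij}>0$ defines an equivalence relation on $\{i:a_{ii}>0\}$, and that $\alpha_i$ and $a_{ij}/\mu_i$ are constant on its classes.
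\end{proof}

\section{The identification of the self-exciting component}\label{sec:ident}

We now compare two models which may both contain contagion and a hidden factor. In this section kernels do not depend on $z$. A baseline is \emph{regular} if its paths are a.s.\ bounded and $G\ge\varepsilon$ for a constant $\varepsilon>0$.

\begin{theorem}\label{thm:shape}
If $G$ and $\widetilde G$ are regular and $\Haw(G,h)=\Haw(\widetilde G,\widetilde h)$, then $h$ and $\widetilde h$ are linearly dependent in $L^1(0,T)$.
\end{theorem}
\begin{proof}
Fix $\tau$, $I$ and $J$ as before, and let $H$ act on functions on $(0,T]$. For $x>-1$, the equation
\[
\nu=1+x\one_Je^{-H\nu}
\]
has a unique bounded solution $\nu_x\ge\min\{1,1+x\}$, by contraction in an exponentially weighted supremum norm. Its linearization is the identity plus a Volterra operator, hence invertible. By the implicit function theorem, $x\mapsto\nu_x$ is analytic. For $x\in(-1,0]$ and bounded $f$, Equation \eqref{eq:lik} on $I$ and Lemma \ref{lem:gir} on $J$ give
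\begin{align*}
\E\big[(-x)^{N(J)};N(I)=0\big]&=\E\big[e^{-\int G\nu_x}\big],\\
\E\big[N_I(f)(-x)^{N(J)};N(I)=1\big]&=\int_If(s)\,e^{-H\nu_x(s)}\,\E\big[G_se^{-\int G\nu_x}\big]\,\ud s .
\end{align*}
The right sides are analytic on $(-1,\infty)$, so they are the same in both models for all $x>0$. Let $m_x(s)$ be the mean of $G_s$ under the probability $\P_x$ with density proportional to $e^{-\int G\nu_x}$. With tildes for the second model, we obtain
\begin{equation}\label{eq:logs}
H\nu_x-\widetilde H\widetilde\nu_x=\log m_x-\log\widetilde m_x\qquad\text{a.e.\ on }I.
\end{equation}

Put $n_x=\int_0^T\nu_x$. Jensen's inequality gives $n_x\ge x|J|\exp(-\|h\|_1n_x/|J|)$, so $n_x\to\infty$ as $x\to\infty$. Choose $y$ with $\P(\sup G\le y)\ge1/2$. Again by Jensen's inequality,
\[
\int_Im_x\le\E_x\Big[\int G\nu_x\Big]\le-\log\E\big[e^{-\int G\nu_x}\big]\le yn_x+\log2 .
\]
Since also $m_x\ge\varepsilon$, the norm of $\log m_x$ in $L^1(I)$ is $O(\log n_x)$. The same holds in the second model.

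Along a subsequence, $\nu_x/(n_x+\widetilde n_x)$ and $\widetilde\nu_x/(n_x+\widetilde n_x)$ converge weakly to measures $\omega$ and $\widetilde\omega$ on $[\tau,T]$ whose masses sum to one. Integrate \eqref{eq:logs} against $f\in C_c((0,\tau))$ and divide by $n_x+\widetilde n_x$. In the limit, $\omega(h*f)=\widetilde\omega(\widetilde h*f)$. Finally let $\tau\uparrow T$ along a subsequence. We find $p\in[0,1]$ with $p\,(h*f)(T)=(1-p)(\widetilde h*f)(T)$ for all $f\in C_c((0,T))$. Hence $ph=(1-p)\widetilde h$ a.e.
\end{proof}

\begin{corollary}\label{cor:ident}
Consider Example \ref{ex:dcp} with $\ell\equiv a\in(0,\alpha]$ and square-integrable shocks. If its law equals $\Haw(\widetilde G,\widetilde h)$ for a regular $\widetilde G$, then
\[
\widetilde h(t)=\kappa ae^{-\alpha t}\qquad\text{for some }\kappa\in[0,1].
\]
Every $\kappa\in(0,1]$ occurs with a regular baseline, and $\kappa=0$ occurs with the baseline $X$.
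\end{corollary}
\begin{proof}
The baseline $\kappa(G+aK)$ is regular, because $K$ has finitely many immigrants and does not explode. By Theorems \ref{thm:cox}, \ref{thm:partial} and \ref{thm:shape}, it remains to prove $\kappa\le1$. Put $N_t=N((0,t])$ and $U=\int_0^t\widetilde G$. By \eqref{eq:lik}, as $t\downarrow0$,
\begin{gather*}
\P(N_t=0)=\E[e^{-U}],\qquad\P(N_t=1)\sim\E[Ue^{-U}],\\
2\P(N_t=2)\sim\E[U^2e^{-U}]+2\kappa a\,\E[t-T_1;N_t=1].
\end{gather*}
In the original model $\sup_{s\le t}|G_s-\lambda_0|\to0$ in $L^2$. So the three left sides are asymptotic to $1$, $\lambda_0t$ and $\lambda_0(\lambda_0+a)t^2$, and $\E[t-T_1;N_t=1]\sim\lambda_0t^2/2$. The inequality $\E[U^2e^{-U}]\,\E[e^{-U}]\ge\E[Ue^{-U}]^2$ now gives $\lambda_0^2+a\lambda_0\ge\lambda_0^2+\kappa a\lambda_0$.
\end{proof}

\begin{remark}
For a non-exponential kernel, Theorem \ref{thm:shape} leaves only a constant factor $\kappa$ undetermined, and Theorem \ref{thm:main} excludes $\kappa=0$. We have not determined whether other values $\kappa\ne1$ can occur in that case, nor whether Assumption \ref{ass:G} can be dropped.
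\end{remark}

\section{The optimal reinsurance problem}\label{sec:reins}

In \cite{BCCS} the reinsurance strategy and the premium rates are predictable functionals of the observed claims. This includes the expected value principle, because the $\mathcal H_t$-intensity is a functional of the claims determined by their law. The wealth under any strategy is therefore a functional of the claims, and Theorems \ref{thm:cox} and \ref{thm:partial} have the following consequence.

\begin{corollary}\label{cor:reins}
Let $\ell\equiv a>0$ in Example \ref{ex:dcp}. Under every strategy, the wealth process has the same law in the contagion model, in the Cox model with intensity $X$, and in the models of Theorem \ref{thm:partial}. For any criterion depending only on this law, and in particular for exponential utility, these models have the same value and the same optimal strategies.
\end{corollary}

Thus, for constant $\ell$, the problem of \cite{BCCS} is a hidden-factor problem of the kind studied by Brachetta and Ceci \cite{BC}, with unbounded intensity. Any adjustment of the retention made on account of self-excitation would also be made by an insurer who faces no contagion and is learning about $X$. In the other direction, for $\rho=0$ the partially observed Cox problem has the one-dimensional sufficient statistic $\lambda_t$ of Example \ref{ex:gamma}.

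\begin{remark}
The models differ for decisions which change the claims. Let $n=a/\alpha<1$, and let $m$ be the long-run claim frequency. In the model with parameter $\kappa$, the baseline has long-run mean $m(1-\kappa n)$. Suppose that prevention multiplies the intensity \eqref{eq:int} by $p\in(0,1)$. The long-run frequency becomes
\[
pm\,\frac{1-\kappa n}{1-p\kappa n}.
\]
For $n=0.8$ and $p=0.5$ this ranges from $m/2$ at $\kappa=0$ to $m/6$ at $\kappa=1$. No record of claims collected before the intervention, however long, can narrow this interval.
\end{remark}

\appendix
\section{Proofs of auxiliary results}\label{app}

\begin{lemma}\label{lem:dense}
Assume \eqref{eq:near0} and let $f\in C_c([\tau,T))$. There is $\psi\in H\mathcal D$ such that, for every $\varepsilon>0$, some $f_\varepsilon\in H\mathcal D$ satisfies $|f-f_\varepsilon|\le\varepsilon\psi$.
\end{lemma}
\begin{proof}
Choose $\tau<T'<T''<T$ with $f=0$ on $[T',T)$. The functions $Hw$, with $w$ supported in $(\tau,T']$, vanish on $[T',T)$. If a finite signed measure $\mu$ on $[\tau,T')$ annihilates them, then $h*\mu=0$ a.e.\ on $(\tau,T')$. Titchmarsh's convolution theorem \cite{Titch} states that, for nonzero compactly supported factors, the left endpoint of the support of a convolution is the sum of the left endpoints. By \eqref{eq:near0}, this forces $\mu=0$. By the Hahn--Banach theorem, these functions are dense in $C_0([\tau,T'))$. Take for $\psi$ a multiple of $H\one_{(\tau,T'']}$ which is at least $1$ on $[\tau,T']$.
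\end{proof}

The next lemma is the classical fact that the diffuse part of the shape can be read from the small jumps.

\begin{lemma}\label{lem:gamma}
If $\Gamma$ is a gamma random measure with finite shape $\mu$ on $\Delta$, then
\[
\frac1{\log x}\sum_{t\in\Delta}\big(1-e^{-x\Gamma(\{t\})}\big)\longrightarrow\mu^{\rm d}(\Delta)\qquad\text{in probability as }x\to\infty.
\]
\end{lemma}
\begin{proof}
The atoms of $\Gamma$ consist of a Poisson process with mean $\mu^{\rm d}(\ud t)\,y^{-1}e^{-y}\ud y$, and of gamma masses at the atoms of $\mu$. The Poisson part of the sum has mean $\mu^{\rm d}(\Delta)\log(1+x)$, and its variance is at most its mean. If $\mu_i$ are the masses of the atoms of $\mu$, the other part has mean
\[
\sum_i\big(1-(1+x)^{-\mu_i}\big)\le\sum_i\min\{1,\mu_i\log(1+x)\},
\]
which is $o(\log x)$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:atoms}
Assume \eqref{eq:near0} and let $\tau<T/2$. Suppose that for each $s\in[0,\tau]$ there is a nonnegative Radon measure $b_s$ on $[\tau,T)$ with $h*b_s=h(\cdot-s)$ a.e.\ on $J$, and that $b_s$ is purely atomic for a dense set of $s$. Then $h(t)=ae^{-\alpha t}$ a.e.\ on $(0,T-\tau)$, for some $a>0$ and $\alpha\in\mathbb R$.
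\end{lemma}
\begin{proof}
Put $T_*=T-\tau$. For $r\in(0,\tau]$, let $h^r=h\one_{(0,r)}$ and $m(r)=\int_0^rh>0$, and let $b^r$ be the translate of $b_{\tau-r}$ which moves $\tau$ to $r$. Then $h^r=h-h*b^r$ on $(0,T_*)$. For $\varepsilon<r$ it follows that $b^r*h^\varepsilon-b^\varepsilon*h^r=h^\varepsilon-h^r$ there. Hence
\begin{equation}\label{eq:comm}
b^r*h^\varepsilon=b^\varepsilon*h^r\qquad\text{a.e.\ on }(r,T_*).
\end{equation}

We show that $b^r$ has no atom at $x\in(r,T_*)$. Choose $r'\in(0,\tau]$ with $r'<x-r$ and $x+2r'<T_*$, and let $\varepsilon<\min\{r,r'\}$. Let $\omega(\varepsilon)$ be the supremum of the integrals of $h$ over intervals of length $\varepsilon$. Integrating \eqref{eq:comm} over $(x,x+\varepsilon)$ gives
\[
b^r(\{x\})\,m(\varepsilon)\le\omega(\varepsilon)\,b^\varepsilon([x-r,x+\varepsilon]).
\]
Integrating \eqref{eq:comm}, with $r'$ in place of $r$, over $(x-r,x+2r')$ gives
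\[
m(r')\,b^\varepsilon([x-r,x+\varepsilon])\le m(\varepsilon)\,b^{r'}([r',x+2r']).
\]
Thus $b^r(\{x\})\le C\omega(\varepsilon)$ with $C$ independent of $\varepsilon$. As $h$ is integrable, $\omega(\varepsilon)\to0$, and so $b^r(\{x\})=0$.

Consequently, along a sequence $r\downarrow0$, the restriction of $b^r$ to $[r,T_*)$ has the form $q_r\delta_r$. This means that $h(t+r)=q_rh(t)$ for a.e.\ $t\in(0,T_*-r)$. The difference quotients $(h(\cdot+r)-h)/r=\frac{q_r-1}rh$ converge to $h'$ in the sense of distributions on $(0,T_*)$. Since $h\neq0$, the ratio $(q_r-1)/r$ has a finite limit $-\alpha$, and $h'=-\alpha h$.
\end{proof}

\end{document}
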